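\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,mathtools}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclareMathOperator{\Orch}{Orch}
\newcommand{\tr}[1]{\langle #1\rangle}

\title{Orchard Networks can be Rearranged One Cherry at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Orchard networks are the phylogenetic networks that can be taken apart by picking cherries. Van Iersel, Janssen, Jones and Murakami characterized them as trees with additional horizontal arcs, and proved that the binary orchard networks with $n$ leaves and $k$ reticulations form a connected space under rNNI moves, of diameter at most $4kn+n\ceil{\log_2 n}+2k+6n-8$. Here, we give short, self-contained proofs of both theorems. The main simplification is that rNNI moves commute with undoing a cherry reduction, which turns the second theorem into an induction with one local step. The same induction improves the diameter bound to $O((n+k)\log n)$.
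\end{abstract}

\section{Introduction}
When lineages exchange genetic material, their history is described by a phylogenetic network rather than by a tree. Among the more tractable networks are the \emph{orchard networks}, which can be reduced to a single leaf by picking cherries and reticulated cherries \cite{ESS,JM}. They can also be described as the networks with an acyclic cherry cover \cite{covers}.

Van Iersel, Janssen, Jones and Murakami \cite{source} gave this class a biological meaning. They proved that a binary network is orchard exactly when it has an ``HGT-consistent labelling'', that is, when it can be drawn in time as a tree with horizontal transfers. They then showed that any two binary orchard networks with the same $n$ taxa and with $k$ reticulations are joined by at most $4kn+n\ceil{\log_2 n}+2k+6n-8$ rNNI moves, without leaving the class. Such results matter for local search, and had been obtained before for all networks \cite{Gambette} and for tree-based networks \cite{EFM}.

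The proof of connectedness in \cite{source}, which is the only one we are aware of, moves the reticulations up through the network until they form a ladder below the root. The next move depends on the time labels around the reticulation. Triangles need a separate procedure, and triangles next to the ladder need another. Eight explicit relabellings certify that the intermediate graphs are orchard networks.

In this paper, we avoid moving reticulations up at all. Any sequence of moves on a reduced network can also be performed with the picked pair put back. By induction, we may therefore assume that everything except this pair is already a ladder with a tree below it. Ordinary tree rotations bring the two leaves of the pair to the foot of the ladder, and one more move turns the pair into a rung. There are no time labels or triangle cases, and the intermediate networks are orchard by construction. Keeping the tree shallow gives a diameter of $O((n+k)\log n)$, which answers the question in \cite{source} of whether the term $kn$ can be reduced.

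We also reprove the characterization. Here the gain is smaller, since we keep the idea of \cite{source} that time reverses the order of picking. The proof becomes shorter once labellings and cherry-picking sequences are both read as orderings of the same kind of partition.

Some ingredients are borrowed. Our canonical networks are the burl-rooted trees of \cite{EFM}, also used in \cite{source}. The two moves that carry a leaf across a rung occur in \cite[Lemma~9]{source}, the move that reverses a ladder comes from \cite{Janssen}, and trees are handled by sorting, following \cite{CW,LTZ}. We prove everything that we need about binary networks.

\section{Preliminaries}
In this section, we fix our terminology, which agrees with that of \cite{source}.

\begin{definition}
A \emph{binary phylogenetic network} on a set $X$ of taxa is a directed acyclic graph without parallel arcs, in which the pair (indegree, outdegree) equals $(0,1)$ for a single \emph{root}, and otherwise $(1,2)$ for \emph{tree nodes}, $(2,1)$ for \emph{reticulations} or $(1,0)$ for \emph{leaves}. The leaves are labelled bijectively by $X$.
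\end{definition}

Outside Section~\ref{sec:nonbinary}, \emph{network} means binary phylogenetic network. We identify a leaf with its label, and consider networks up to label-preserving isomorphism.

\subsection{Orchard networks}
Let $x,y$ be distinct leaves of a network $N$, with parents $p_x,p_y$. The pair $(x,y)$ is a \emph{cherry} if $p_x=p_y$, and a \emph{reticulated cherry} if $p_x$ is a reticulation and a child of $p_y$. To \emph{reduce} the pair, delete $x$ in the first case and the arc $(p_y,p_x)$ in the second, and then suppress the nodes of indegree and outdegree~$1$. The resulting network is denoted $N(x,y)$.

\begin{definition}
A network is \emph{orchard} if some sequence of reductions turns it into a one-leaf tree.
\end{definition}

Reductions can be undone \cite{JM,CRP}. It will be important to describe this in a way that does not subdivide any arc.

\begin{definition}\label{def:extension}
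Let $y$ be a leaf of a network $M$ and let $x\neq y$ be a taxon. The \emph{extension} $M+(x,y)$ is obtained as follows. Call the node labelled $y$ now $p_y$, give it a child, and pass the label $y$ to that child.
\begin{itemize}
\item If $x$ is not a leaf of $M$, give $p_y$ a second child, labelled $x$.
\item If $x$ is a leaf of $M$, turn it into a node $p_x$ with child $x$ in the same way, and add the arc $(p_y,p_x)$.
\end{itemize}
\end{definition}

Reducing $(x,y)$ in $M+(x,y)$ gives $M$, and $N=N(x,y)+(x,y)$ whenever $(x,y)$ can be reduced in $N$. Hence, the orchard networks are exactly those built from a one-leaf tree by extensions.

\section{Characterization of orchard networks}
In this section, we prove the characterization by time labellings.

\subsection{Binary orchard networks}

\begin{definition}[\cite{source}]
Given a real-valued function $t$ on the nodes of a network, call an arc $(u,v)$ \emph{horizontal} if $t(u)=t(v)$. The function is an \emph{HGT-consistent labelling} if
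\begin{enumerate}
\item $t(u)\le t(v)$ for each arc $(u,v)$, and each horizontal arc enters a reticulation;
\item each non-leaf node has an outgoing arc that is not horizontal;
\item each reticulation has exactly one incoming horizontal arc.
\end{enumerate}
\end{definition}

An \emph{event} is a set consisting either of one tree node, or of a tree node and a reticulation that is its child. A \emph{schedule} of a network is a partition of its tree nodes and reticulations into events $E_1,\dots,E_m$, ordered so that no arc goes from an event to an earlier one. (In the language of \cite{covers}, this is a topologically sorted cherry cover.)

\begin{theorem}[Theorem 1 of \cite{source}]\label{thm:char}
The networks with an HGT-consistent labelling are exactly the orchard networks.
\end{theorem}
\begin{proof}
We show that both conditions say that the network has a schedule.

Given a schedule, label the root $0$, the nodes of $E_i$ with $i$, and the leaves $m+1$. The horizontal arcs are then the arcs inside events, so Properties 1--3 hold. Conversely, Properties 1--3 imply that the horizontal arcs match all reticulations to distinct tree nodes. These pairs and the unmatched tree nodes are events. Sorting them by label, with ties broken arbitrarily, gives a schedule.

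Next, the events whose outgoing arcs all end in leaves are exactly the sets $\{p_x,p_y\}$ with $(x,y)$ a cherry or a reticulated cherry. Reducing $(x,y)$ removes this event and does not change the other tree nodes and reticulations or the arcs among them. So the schedules of $N$ that end with this event are exactly the schedules of $N(x,y)$ with this event appended. Every non-empty schedule ends with an event of this kind, and the empty schedule belongs to the one-leaf tree. By induction on the number of nodes, $N$ has a schedule if and only if it is orchard.
\end{proof}

\subsection{Non-binary orchard networks}\label{sec:nonbinary}
A network that need not be binary is orchard precisely when it has an orchard binary resolution \cite[Lemma~11]{covers}; we refer to that paper for the definitions. As noted in \cite{source}, Theorem~\ref{thm:char} therefore shows that such a network is orchard precisely when one of its binary resolutions has an HGT-consistent labelling. We do not use this below.

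\section{Orchard network space}
We prove connectedness by following the extensions that build a network, and restoring a canonical form after each of them. This section does not depend on Theorem~\ref{thm:char}.

\subsection{Rearrangement moves}

\begin{definition}\label{def:move}
Let $(p,v)$ and $(v,c)$ be arcs of a network, and let $(z,w)$ be an arc not incident with $v$ such that $\{p,c\}\cap\{z,w\}\ne\emptyset$. The \emph{rNNI move} $(p,v,c)\to(z,w)$ replaces these three arcs by $(p,c)$, $(z,v)$ and $(v,w)$.
\end{definition}

This move is undone by $(z,v,w)\to(p,c)$. The graph $\Orch(n,k)$ has as nodes the orchard networks with $k$ reticulations on a given set of $n$ taxa, two of them being \emph{adjacent} if they differ by one rNNI move. We write $d$ for the distance in this graph. All sequences of moves below are walks in such a graph. The only orchard network with one leaf is the one-leaf tree, so we take $n\ge2$.

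The following lemma is what makes induction possible.

\begin{lemma}\label{lem:lift}
Let $M,M'\in\Orch(n,k)$, let $y$ be one of their leaves and let $x\ne y$ be any taxon. Then
\[d\bigl(M+(x,y),\,M'+(x,y)\bigr)\le d(M,M').\]
\end{lemma}
\begin{proof}
It suffices to consider a single move $(p,v,c)\to(z,w)$ turning $M$ into $M'$. An extension keeps all existing nodes and arcs, and only adds arcs that leave former leaves. None of $p,v,z$ is a leaf of $M$, so the move does not affect the added arcs. Hence, the same move turns $M+(x,y)$ into $M'+(x,y)$. Both networks are orchard, being extensions of orchard networks.
\end{proof}

From now on, we write trees without their root arc. So a \emph{tree} is a leaf, or is of the form $\tr{A,B}=\tr{B,A}$, consisting of a top node with the trees $A$ and $B$ below it. The \emph{depth} of a leaf is its distance from the top node, and the \emph{height} of a tree is the largest depth. To \emph{attach} a tree to an arc, subdivide the arc and make the new node the parent of the top node of the tree. Definition~\ref{def:move}, with $v$ this new node, gives the following.

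\begin{observation}\label{obs:slide}
If two arcs of a network share an endpoint, then attaching a given tree to the one or to the other gives networks that differ by an rNNI move.
\end{observation}

In particular, a \emph{rotation}, which replaces a subtree $\tr{\tr{A,B},C}$ by $\tr{A,\tr{B,C}}$, is an rNNI move. When $A$ is a leaf $x$, it decreases the depth of $x$ by one. So if $x$ has depth $\delta\ge1$ in $T$, then $\delta-1$ rotations turn $T$ into $\tr{T-x,x}$, where $T-x$ is $T$ with $x$ deleted and its parent suppressed. We call this \emph{raising} $x$. In a tree with $m\geq 2$ leaves, it takes at most $m-2$ rotations.

We also need a form of the classical bound for trees \cite{CW,LTZ}. Such a bound is quoted in \cite{source}; we include a proof to make the linear term explicit.

\begin{lemma}\label{lem:trees}
Any two trees on the same $m$ leaves are joined by at most $m\ceil{\log_2m}+m$ rotations.
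\end{lemma}
\begin{proof}
Assume $m\ge2$. A tree drawn in the plane with leaves $x_1,\dots,x_m$ from left to right is at most $m-2$ rotations from the \emph{caterpillar} $\tr{x_1,\tr{x_2,\dots\tr{x_{m-1},x_m}\dots}}$. Indeed, as long as a node of the rightmost path has a non-leaf left child, rotating there lengthens this path and keeps the leaf order. Draw the given trees $T,T'$ in the plane, and let $B$ be a tree of height $\ceil{\log_2m}$ with the leaf order of $T$. Then $T$ is at most $2(m-2)$ rotations from $B$.

We now merge sort $B$ into the leaf order of $T'$. If $P,Q$ are sorted caterpillars with $s$ leaves in total, then at most $s-2$ rotations turn $\tr{P,Q}$ into a sorted caterpillar. To see this, suppose the first leaf $x$ is in $P$. Either $P=x$ and we are done, or $P=\tr{x,P'}$, in which case we rotate to $\tr{x,\tr{P',Q}}$ and use induction. We merge at all $m-1$ tree nodes of $B$, from the bottom up. Each leaf takes part in at most $\ceil{\log_2m}$ merges, so this costs at most $m\ceil{\log_2m}-2(m-1)$ rotations. At most $m-2$ more lead to $T'$, for a total of at most $m\ceil{\log_2m}+m-4$.
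\end{proof}

\subsection{Connectedness under rNNI moves}

\begin{definition}
Let $A,B$ be trees with disjoint leaf sets and let $k\ge0$. The \emph{ladder} $L_k(A,B)$ is obtained from $\tr{A,B}$, with a root arc added, by subdividing the arc into $A$ with nodes $a_1,\dots,a_k$ and the arc into $B$ with nodes $b_1,\dots,b_k$, both from top to bottom, and adding the \emph{rungs} $(a_i,b_i)$. It is \emph{canonical} if $B$ is a single leaf.
\end{definition}

Every ladder is orchard: reduce $A$ and $B$ to single leaves, then remove the rungs from the bottom up, and then reduce the remaining cherry. In particular, rotations inside $A$ never leave the space. The next lemma is the local step of the induction.

\begin{lemma}\label{lem:rung}
Let $A$ be a tree, let $x,y$ be distinct taxa not in $A$, and let $k\ge0$. Then
\begin{enumerate}
\item[(a)] $L_k(\tr{A,y},x)+(x,y)$ is adjacent to both $L_{k+1}(\tr{A,y},x)$ and $L_{k+1}(A,\tr{y,x})$;
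\item[(b)] $d\bigl(L_k(\tr{A,y},x),\,L_k(A,\tr{y,x})\bigr)\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The three networks in (a) are orchard. They arise from $L_{k+1}(A,x)$ by attaching $y$ to, respectively, the lowest rung, the arc into $A$ and the arc into $x$ (see Figure~\ref{fig:rung}). So (a) follows from Observation~\ref{obs:slide}. Part (b) is a rotation if $k=0$, and otherwise follows from (a) with $k-1$ in place of $k$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,arc/.style={-{Latex[length=2mm]}},every node/.style={font=\footnotesize}]
\foreach \s in {0,4.8,9.6}{
 \begin{scope}[xshift=\s cm]
 \draw[dashed] (0,.7)--(0,0) (2,.7)--(2,0);
 \draw (0,0)--(0,-1.5) (2,0)--(2,-1.5);
 \fill (0,0) circle (.05) node[left] {$a_{k+1}$};
 \fill (0,-1.5) circle (.05) node[below] {$A$};
 \fill (1,-1.5) circle (.05) node[below] {$y$};
 \fill (2,-1.5) circle (.05) node[below] {$x$};
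 \end{scope}}
\begin{scope}
 \draw[arc] (0,0)--(2,0);
 \fill (2,0) circle (.05) node[right] {$b_{k+1}$};
 \fill (0,-.7) circle (.05);
 \draw (0,-.7)--(1,-1.5);
 \node at (1,-2.4) {$L_{k+1}(\tr{A,y},x)$};
 \draw[<->] (3,-1.1)--(3.8,-1.1);
\end{scope}
\begin{scope}[xshift=4.8cm]
 \draw (0,0)--(1,-.6)--(1,-1.5);
 \draw[arc] (1,-.6)--(2,-.6);
 \fill (1,-.6) circle (.05);
 \fill (2,-.6) circle (.05) node[right] {$b_{k+1}$};
 \node at (1,-2.4) {$L_{k}(\tr{A,y},x)+(x,y)$};
 \draw[<->] (3,-1.1)--(3.8,-1.1);
\end{scope}
\begin{scope}[xshift=9.6cm]
 \draw[arc] (0,0)--(2,0);
 \fill (2,0) circle (.05) node[right] {$b_{k+1}$};
 \fill (2,-.7) circle (.05);
 \draw (2,-.7)--(1,-1.5);
 \node at (1,-2.4) {$L_{k+1}(A,\tr{y,x})$};
\end{scope}
\end{tikzpicture}
\caption{The three places to attach $y$ in Lemma~\ref{lem:rung}. The $k$ higher rungs are not shown, and arcs without arrowheads point down.}
\label{fig:rung}
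\end{figure}

Using part (b), we can choose which leaf of a canonical ladder stands alone.

\begin{lemma}\label{lem:exchange}
Let $L_k(T,\ell)$ be a canonical ladder with $n$ leaves, and let $x$ be any of its leaves. Then at most $n+1$ moves turn it into $L_k(T',x)$ for some tree $T'$.
\end{lemma}
\begin{proof}
Assume $x\neq\ell$. If $n=2$, then the move $(a_k,b_k,\ell)\to(a_k,x)$ turns $L_k(x,\ell)$ into $L_k(\ell,x)$, and no move is needed if $k=0$. If $n\ge3$, raise $x$ and apply Lemma~\ref{lem:rung}(b) twice:
\[L_k(T,\ell)\ \longrightarrow\ L_k(\tr{T-x,x},\ell)\ \longrightarrow\ L_k(T-x,\tr{x,\ell})\ \longrightarrow\ L_k(\tr{T-x,\ell},x).\]
This takes at most $(n-3)+2+2$ moves.
\end{proof}

We can now carry out the induction.

\begin{lemma}\label{lem:canonical}
Each $N\in\Orch(n,k)$ is at most $f(n,k)=(2n-1)k+2(n-2)$ moves from a canonical ladder.
\end{lemma}
\begin{proof}
We use induction on $n+k$. Write $N=M+(x,y)$ with $M$ orchard. If $M$ is the one-leaf tree, then $N=L_0(y,x)$. Otherwise, $M$ has $n'\ge2$ leaves and $j$ reticulations, and is at most $f(n',j)$ moves from a canonical ladder $C=L_j(T,\ell)$. By Lemma~\ref{lem:lift}, $N$ is at most $f(n',j)$ moves from $C+(x,y)$.

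First suppose that $x$ is not a leaf of $M$, so that $(n',j)=(n-1,k)$. If $y\ne\ell$, then $C+(x,y)$ is a canonical ladder. If $y=\ell$, then it equals $L_k(T,\tr{x,\ell})$, which is at most two moves from $L_k(\tr{T,x},\ell)$ by Lemma~\ref{lem:rung}(b). The total is at most $f(n-1,k)+2\le f(n,k)$.

Now suppose that $x$ is a leaf of $M$, so that $(n',j)=(n,k-1)$. By Lemmas~\ref{lem:exchange} and~\ref{lem:lift}, at most $n+1$ moves turn $C+(x,y)$ into $L_j(T',x)+(x,y)$. If $n=2$, this is $L_k(y,x)$. If $n\ge3$, raise $y$ in $T'$. By Lemma~\ref{lem:lift}, this leads to $L_j(\tr{T'-y,y},x)+(x,y)$ in at most $n-3$ moves. By Lemma~\ref{lem:rung}(a), one more move gives $L_k(\tr{T'-y,y},x)$. In either case, the total is at most $f(n,k-1)+2n-1=f(n,k)$.
\end{proof}

This gives Theorem~3 of \cite{source}, with $-2k$ in place of $+2k$.

\begin{theorem}\label{thm:connected}
For $n\ge2$ and $k\ge0$, the graph $\Orch(n,k)$ is connected and has diameter at most
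\[4kn+n\ceil{\log_2n}-2k+6n-8.\]
\end{theorem}
\begin{proof}
Given two networks, turn each into a canonical ladder by Lemma~\ref{lem:canonical}. By Lemma~\ref{lem:exchange}, after at most $n+1$ further moves they are $L_k(T,x)$ and $L_k(T',x)$ for the same leaf $x$. The trees $T$ and $T'$ have the same $n-1$ leaves, so Lemma~\ref{lem:trees} joins them by at most $n\ceil{\log_2n}+n-1$ rotations. The total is at most $2f(n,k)+n\ceil{\log_2n}+2n$, which is the stated bound.
\end{proof}

\subsection{A smaller diameter}
The term $kn$ comes only from raising leaves in trees that may be deep. We can avoid such trees.

\begin{theorem}\label{thm:log}
Let $n\ge2$ and $h=\ceil{\log_2n}$. The diameter of $\Orch(n,k)$ is at most $(8h+14)k+(5h+6)n$, which is $O((n+k)\log n)$.
\end{theorem}
\begin{proof}
Build $N\in\Orch(n,k)$ from a two-leaf tree by extensions, and run the proof of Lemma~\ref{lem:canonical} along them. We modify its two cases so that the tree $T$ in $C=L_j(T,\ell)$ always has height at most $h$.

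Suppose the extension adds a leaf $x$. After at most two moves, we have $C$ with $x$ attached to the arc into some node of $T$. As $T$ has fewer than $2^h$ leaves, it has a leaf $z$ of depth less than $h$. Using Observation~\ref{obs:slide}, slide $x$ up to the top of $T$ and down to the arc into $z$, passing only through canonical ladders. The new tree has height at most $h$, and we have used at most $2h+2$ moves.

Suppose the extension $(x,y)$ adds a reticulation. If $T$ is a single leaf, we use at most one move and the new tree is again a single leaf. Otherwise, we pass from $L_j(T,\ell)$ to $L_j(\tr{T'-y,y},x)$ by rotations and at most two applications of Lemma~\ref{lem:rung}(b). Since $T'$ is $T$ or $\tr{T-x,\ell}$, it has height at most $h+1$, so this takes at most $(h-1)+4+h$ moves. The same steps work with any number of rungs. Hence, after the move that creates the new rung, we can perform them backwards and arrive at $L_{j+1}(T,\ell)$, with the same tree $T$. This takes at most $2(2h+3)+1=4h+7$ moves in all.

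So $N$ is at most $(4h+7)k+(2h+2)n$ moves from a canonical ladder. As in the proof of Theorem~\ref{thm:connected}, any two canonical ladders are at most $(h+2)n$ moves apart, and the bound follows.
\end{proof}

\section{Discussion}
We have derived both the characterization of orchard networks and the connectedness of their rNNI space directly from the recursive definition of the class. In particular, the second result does not need the first. Lemma~\ref{lem:lift} uses only that an extension takes place below the existing network, so it may also be of use for other classes that are defined by reductions at the leaves.

Theorem~\ref{thm:log} shows that the bound $O(kn+n\log n)$ of \cite{source} is not asymptotically tight: for $k=n$, it drops from $O(n^2)$ to $O(n\log n)$. We have not optimized the constants, and we do not prove a lower bound matching the term $k\log n$.

\end{document}
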